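# The quantum filtration on Gornik's cohomology: torus links and an adjunction inequality for every sl(N)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $N\ge2$ and put $[N]=\{1,\dots,N\}$. Call $\zeta\in\mathbb C^N$ *regular* if its coordinates are distinct. Let $H_\zeta(L)$ be the deformation of $\mathfrak{sl}(N)$ Khovanov–Rozansky cohomology associated with $\prod_\alpha(x-\zeta_\alpha)$.

For $x^N-\beta^N$, Gornik [Go] constructed a spectral sequence from Khovanov–Rozansky cohomology to $\operatorname{gr}H_\zeta(L)$. He showed that $H_\zeta(L)$ has a basis $\mathbf a_\psi$ indexed by maps $\psi:\pi_0(L)\to[N]$, and he found the cohomological degrees of this basis. His theorems do not determine the quantum filtration degrees $\operatorname{fdeg}\mathbf a_\psi$ or the bigrading of the $E_\infty$ page. These are our subject.

### Previous results

* Lobb [Lo1] and Wu [Wu1] extended Gornik's theorems to all regular $\zeta$, proved filtration inequalities for cobordisms in $[0,1]\times S^3$, and showed that these are sharp for positive knots.
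* For a knot, let $j_1\le\dots\le j_N$ be the degrees of $\operatorname{gr}H_\zeta$. For Gornik's $\zeta$ one has $j_p=2p-N-1-(N-1)s_N$, where $s_N$ is a concordance homomorphism [Lo2], normalized here so that $s_2$ is Rasmussen's invariant. In general the $j_p$ depend on $\zeta$ [LL].
* Wu [Wu2] treated links labelled by exterior powers. Rose and Wedrich [RW] decomposed $H_\zeta$ for arbitrary $\zeta$, but their decomposition does not give the filtration.
* Morrison, Walker and Wedrich [MWW] gave genus bounds in general 4-manifolds in terms of skein lasagna modules.
* For $N=2$, Manolescu, Marengon, Sarkar and Willis [MMSW] proved an adjunction inequality for null-homologous surfaces in $\#^r\overline{\mathbb{CP}}{}^2$. Ren [Re] then computed the filtration for all torus links and obtained the inequality in every homology class, again for $N=2$.

### New results

For $\mu\in\mathbb Z^N$ put
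$$|\mu|=\sum_\alpha\mu_\alpha,\qquad \|\mu\|^2=\sum_\alpha\mu_\alpha^2,\qquad \rho(\mu)=\sum_{\alpha<\beta}|\mu_\alpha-\mu_\beta|.$$
The first theorem applies to all links and all of Gornik's generators.

**Theorem 1.** *Let $\zeta$ be regular. Let $\Sigma\subset([0,1]\times S^3)\,\#\,r\,\mathbb{CP}^2$ be a smooth oriented cobordism from $L_0$ to $L_1$, each component of which meets $L_0$. Let $\psi:\pi_0(\Sigma)\to[N]$ restrict to $\psi_0$ and $\psi_1$ on the two links. Let $\mu^{(i)}_\alpha$ be the intersection number of $\psi^{-1}(\alpha)$ with the $i$-th $\mathbb{CP}^1$. Then*
$$\operatorname{fdeg}\mathbf a_{\psi_1}\le \operatorname{fdeg}\mathbf a_{\psi_0}-(N-1)\chi(\Sigma)+\sum_{i=1}^r\Big(N|\mu^{(i)}|^2-\|\mu^{(i)}\|^2-\rho(\mu^{(i)})\Big).$$
*For every choice of vectors $\mu^{(i)}$, some cobordism attains equality.*

The second theorem gives the whole $E_\infty$ page for torus links. Let $u,v\ge1$ be coprime. View $T(du,dv)$ as $d$ parallel copies of $T(u,v)$, framed by the torus. Give component $i$ an orientation $\epsilon_i=\pm1$ and a label $1\le k_i\le N-1$, and call the result $L$.

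Let $X$ be the $GL_N$-module $\bigotimes_i\Lambda^{k_i}\mathbb C^N$, with the $i$-th factor dualized when $\epsilon_i=-1$. The generators $\mathbf a_s$ are now indexed by *states* $s=(s_1,\dots,s_d)$, where $s_i\subset[N]$ and $|s_i|=k_i$. The *weight* of $s$ is $\operatorname{wt}s=\sum\epsilon_i\mathbf 1_{s_i}\in\mathbb Z^N$. The *type* of a weight, or of a state with that weight, is its weakly decreasing rearrangement.

Let $G_\mu(\tau)$ be the Gaussian multinomial coefficient given by the multiplicities of the entries of $\mu$. Let $K_{\lambda\mu}$ be the Kostka–Foulkes polynomial, extended to dominant weights by invariance under adding $(1,\dots,1)$ to both $\lambda$ and $\mu$.

**Theorem 2.** *Use the framed normalization of §2. For every regular $\zeta$:*

*(a) The Poincaré polynomial of $\operatorname{gr}H_\zeta(L)$ is*
$$\sum_{\mu\ \mathrm{dominant}}(t^{-1}q)^{uv\|\mu\|^2}\,q^{(u+v)\rho(\mu)}\,G_\mu(q^{-2})\sum_\lambda [X:V_\lambda]\,K_{\lambda\mu}(q^2).\tag{1}$$
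*In fact, up to homotopy equivalence, the equivariant complex $C(L)$ is the direct sum of a free module of graded rank (1) with zero differential and a complex that is acyclic at every regular point.*

*(b) If $s$ has type $\mu$, then $\operatorname{fdeg}\mathbf a_s$ equals*
$$Q(\mu)=uv\|\mu\|^2+(u+v-1)\rho(\mu)+\sum_ik_i(N-k_i).$$

When all labels are 1, multiply (1) by $(tq^{-N})^{uv(\sum\epsilon_i)^2}$ to get the usual normalization. For $N=2$ this recovers Ren's formula, after $q\mapsto q^{-1}$. For $N=3$ and the positive link $T(3,3)$ it gives
$$(1+q^{-2}+q^{-4})\big(q^{-6}+t^4q^{-14}(1+q^{-2})(2+q^2)\big)+t^6q^{-24}(1+2q^2+2q^4+q^6).$$

**Corollary 3.** *Let $\Sigma$ be a connected cobordism of genus $g$ from a knot $K_0$ to a knot $K_1$ in $([0,1]\times S^3)\,\#\,r\,\mathbb{CP}^2$, and put $\delta_i=|\Sigma\cdot\mathbb{CP}^1_i|$. For all $N$, all regular $\zeta$ and all $p$,*
$$j_p(K_1)\le j_p(K_0)+(N-1)\Big(2g+\sum_i\delta_i(\delta_i-1)\Big).$$
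*In particular, if $K$ bounds a connected surface $\Sigma$ of genus $g$ in punctured $\#^r\overline{\mathbb{CP}}{}^2$, then*
$$s_N(K)\le 2g-[\Sigma]^2-\|[\Sigma]\|_1 .$$
*If $K$ is slice in a punctured Gluck twist of $S^4$, then all $j_p(K)$ equal those of the unknot, and $s_N(K)=0$ for all $N$.*

To my knowledge, Theorem 1 with $r\ge1$, Theorem 2 and Corollary 3 are new for every $N\ge3$.

Ren's proof uses an induction on skein exact sequences of Khovanov homology. We instead construct functionals on $C(L)$ (§3) and cycles in $C(L)$ (§§4–5), and show that they pair perfectly (§6). The use of Euclid's algorithm follows [Re], and the passage from torus links to Theorem 1 follows [MMSW].

## 2. Conventions and quoted results

### 2.1 Foams

Let $S=\mathbb C[z_1,\dots,z_N]=H_T^*(\mathrm{pt})$, where $T\subset GL_N$ is the diagonal torus and $\deg z_\alpha=2$. Equivariant foams assign to a framed labelled link $L$ a bounded complex $C(L)$ of finitely generated graded free $S$-modules [RoW, ETW].

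Setting $z=\zeta$ gives a complex computing $H_\zeta(L)$ [RW, ETW]. Its $j$-th filtration level is the image of the elements of degree at most $j$. The letters $t$ and $q$ record cohomological and quantum degree. "Degree" alone means quantum degree. Chain maps are $S$-linear and homogeneous, and may shift both gradings.

We use the following standard facts. For (F1)–(F3) see [Wu3, QR1, RoW, ETW, HRW]. For (F4) see [Go, Wu2, RW, ETW].

**(F1)** Morphism spaces between webs are graded free $S$-modules. A circle labelled $k$ has state space $q^{-k(N-k)}H_T^*(\mathrm{Gr}(k,N))$. The degree-zero endomorphisms of a forest of splitting vertices are scalars. There is a 2-functor from singular Soergel bimodules to foams that takes polynomial actions to decorations and Rouquier complexes to braid complexes.

**(F2)** A positive crossing of strands labelled $a\ge b$ has complex
$$(t^{-1}q)^b\,\big[\,W_0\to tq^{-1}W_1\to\dots\to(tq^{-1})^bW_b\,\big].$$
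Here $W_0$ is the ladder with one rung labelled $a-b$, and the ladder $W_j$ has intermediate labels $a+j$ and $b-j$. Webs with a label exceeding $N$ are zero. The negative crossing has the same webs in reverse order, with inverse shifts.

**(F3)** Reidemeister II and III moves, and slides of vertices past strands, give equivalences with no shift. A positive kink labelled $k$ contributes $t^{-k}q^{k(N-k+1)}$. A positive crossing of the two legs $a,b$ of a vertex contributes $q^{-ab}$. For links labelled 1, the usual normalization is $(tq^{-N})^{\mathrm{writhe}}C(L)$. In that normalization a cobordism $\Sigma\subset[0,1]\times S^3$ induces a map of degree $-(N-1)\chi(\Sigma)$.

**(F4)** At regular $\zeta$, the decorations on an edge labelled $k$ form the algebra of functions on $k$-subsets of $[N]$. Its idempotents split each web into summands indexed by *states*: assignments of subsets to edges, with disjoint union at each vertex.

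* Two such summands with the same boundary subsets are isomorphic, and have a one-dimensional morphism space.
* A birth, death, saddle, digon, zip or unzip foam has a nonzero entry between two states exactly when they extend to a state of the foam.
* A crossing with prescribed boundary subsets is contractible unless these are constant along the two strands. If they are $A$ and $B$, it is equivalent to a single summand in cohomological degree $\mp|A\cap B|$, for a crossing of sign $\pm$.

Thus $H_\zeta$ of a link or knotted web is a direct sum of lines $\ell_s=\mathbb C\mathbf a_s$. The equivalences in (F3) respect these lines.

Regular points are Zariski dense, so identities in free $S$-modules may be checked at regular points. When $\zeta$ is fixed, elements of $S$ are understood to be evaluated at $\zeta$.

### 2.2 The full twist

Let $\Phi$ be the Rouquier complex of the negative full twist on $n$ strands. This is the positive twist in the conventions of [GH]. Let $y_1,\dots,y_n$ have bidegree $t^2q^{-2}$, and let $x_i,x_i'$ be the variables at the two ends of strand $i$.

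**Theorem (Gorsky–Hogancamp [GH]).** *There is a deformation $\Phi^y$ of $\Phi$ over $\mathbb C[y]$ whose differential squares to $\sum_i(x_i-x_i')y_i$. There is a closed morphism $\Psi:\Phi^y\to\mathbb 1[y]$ of bidegree zero. Every $f\in\mathbb C[x,y]$ that is antisymmetric for the diagonal action of $\mathfrak S_n$ factors as $f=\Psi\circ\alpha_f$, for a closed morphism $\alpha_f:\mathbb 1[y]\to\Phi^y$.*

This is part of their identification of the image of the splitting map with the ideal generated by antisymmetric polynomials, taken in Hochschild degree zero.

### 2.3 Flag varieties and harmonic polynomials

Let $\mu$ be a partition of $d$ with at most $N$ parts, and let $\kappa$ be its transpose. Put $\eta(\mu)=\sum_j\binom{\kappa_j}2$. Then
$$\rho(\mu)=\sum_j\kappa_j(N-\kappa_j),\qquad\|\mu\|^2=\sum_{i,j}\min(\kappa_i,\kappa_j),\qquad2\eta(\mu)=(N-1)d-\rho(\mu).\tag{2}$$

Let $\mathrm{Fl}_\mu$ be the variety of flags $\mathbb C^N\supseteq E_1\supseteq E_2\supseteq\cdots$ with $\dim E_j=\kappa_j$, and let $D_\mu$ be its dimension. The ring $R_\mu=H_T^*(\mathrm{Fl}_\mu)$ is free over $S$ of graded rank $G_\mu(q^2)$. It is generated over $S$ by the Chern classes of the $E_j$.

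The fixed points are the rearrangements $m\in\mathbb Z^N$ of $\mu$, with $E_j$ the coordinate subspace on $\{\alpha:m_\alpha\ge j\}$. We write $g(m)\in S$ for the restriction of $g\in R_\mu$ to $m$.

A *$\mu$-partition* $\pi$ is an ordered partition of $\{1,\dots,d\}$ into blocks $\pi_j$ of sizes $\kappa_j$. Let $\mathfrak S_\pi$ be its Young subgroup, and let $\Delta_\pi$ be the product of the Vandermonde determinants of its blocks. Let $M_\mu\subset\mathbb C[x_1,\dots,x_d]$ be the span of all $\Delta_\pi$ and all their iterated partial derivatives.

**Theorem (Garsia–Procesi [GP], Bergeron–Garsia [BG]).** *The space $M_\mu$ has dimension $d!/\prod_\alpha\mu_\alpha!$. With $\deg x_i=2$, the Specht module of shape $\lambda$ occurs in it with graded multiplicity $q^{2\eta(\mu)}K_{\lambda\mu}(q^{-2})$.*

## 3. Untwisting maps

The maps of this section are in the spirit of the eigenmaps of Elias and Hogancamp [EH]. What we need is their effect on Gornik's basis.

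**Lemma 4.** *Let $L$ be a framed closed braid on $n$ strands labelled 1. Obtain $L'$ by inserting a negative full twist and a negative kink on each strand. Let $\nu$ be a partition of $n$ with at most $N$ parts. For each homogeneous $g\in R_\nu$ there is a chain map $\theta_{\nu,g}:C(L)\to C(L')$ of degree $\deg g-\|\nu\|^2-\rho(\nu)$ with the following property.*

*Let $\zeta$ be regular, and let $s$ be a state that assigns $\alpha$ to exactly $m_\alpha$ of the $n$ strands. Then $\theta_{\nu,g}$ maps $\ell_s$ to $\ell_s$. It is zero there unless $m$ has type $\nu$. If $m$ has type $\nu$, then on $\ell_s$ we have $\theta_{\nu,1}\ne0$ and $\theta_{\nu,g}=g(m)\theta_{\nu,1}$.*

*Proof.* By $S$-linearity we may assume $g=\prod_jg_j$, where $g_j$ is a symmetric polynomial in the Chern roots of $E_j$. Fix a $\nu$-partition $\pi$ and put
$$f_g=\sum_{w\in\mathfrak S_n/\mathfrak S_\pi}\operatorname{sgn}(w)\,w\Big(\Delta_\pi\prod_jg_j(x_{\pi_j})\prod_j\prod_{i\in\pi_j}y_i^{\,j-1}\Big).$$
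This polynomial is antisymmetric, of degree $e(\nu):=\sum_\alpha\binom{\nu_\alpha}2$ in $y$. Let $\theta_{\nu,g}$ be induced by $\alpha_{f_g}|_{y=0}:\mathbb 1\to\Phi$. Including the kinks, its degree is $\deg g+2\eta(\nu)-2e(\nu)-Nn$. By (2) this is the stated degree.

*Evaluating $f_g$.* Substitute $x_i=\zeta_{s_i}$, and call the result $f_g(s,y)$. The terms of $f_g$ are indexed by $\nu$-partitions and have distinct monomials in $y$. A term can survive only if $s$ is injective on each block.

In a surviving term, the $m_\alpha$ strands assigned $\alpha$ therefore have distinct $y$-exponents. So the term has $y$-degree at least $e(m)$. Equality holds exactly when $s$ maps the $j$-th block onto $\{\alpha:m_\alpha\ge j\}$ for every $j$. Hence:

* if $e(m)=e(\nu)$ but $m$ is not of type $\nu$, then $f_g(s,y)=0$;
* if $m$ has type $\nu$, then $f_1(s,y)\neq0$ and $f_g(s,y)=g(m)f_1(s,y)$.

*Evaluating $\alpha_f$.* Pass to foams, set $z=\zeta$, and take the summand in which both ends of the twist carry $s$. By (F4), each web becomes a sum of copies of the identity web with state $s$, so we may treat the webs as vector spaces. The complex $\Phi$ then has one-dimensional cohomology, in cohomological degree $2e(m)$.

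The curvature vanishes on this summand, since $x_i=x_i'=\zeta_{s_i}$. By homological perturbation, $\Phi^y$ becomes equivalent to a free $\mathbb C[y]$-module on one generator of cohomological degree $2e(m)$. Its differential is zero by parity. Thus $\alpha_f$ and $\Psi$ become polynomials $p_f(y)$ and $p(y)$, with
$$p(y)\,p_f(y)=f(s,y).$$
Taking for $f$ the polynomial $f_1$ belonging to the type of $m$ shows that $p\ne0$.

On $\ell_s$, the map $\theta_{\nu,g}$ is $p_{f_g}(0)$ times a fixed isomorphism. The polynomial $p_{f_g}$ is homogeneous of degree $e(\nu)-e(m)$, so $p_{f_g}(0)=0$ unless $e(m)=e(\nu)$. In that case $p_{f_g}$ is the constant $f_g(s,y)/p(y)$, and the two statements above finish the proof. ∎

## 4. Cycles supported on nested states

Fix coprime $u,v\ge1$. For $k=(k_1,\dots,k_d)$ with $1\le k_i\le N$, let $L_k$ be the labelled torus link with all $\epsilon_i=+1$. It is the closure of
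$$\beta_k=(\sigma_1\cdots\sigma_{du-1})^{dv},$$
with $v$ positive kinks added to each component. The sequence $c$ of labels at either end of the braid is $k$ repeated $u$ times. We include the shifts from the kinks in the complex of $\beta_k$. By (F4), a state of type $\mu$ lies in cohomological degree $-uv\|\mu\|^2$.

Let $\kappa$ be the transpose of a partition $\mu$ with at most $N$ parts. Call a state of $L_\kappa$ *nested* if $s_1\supseteq s_2\supseteq\cdots$. Taking weights identifies nested states with the fixed points of $\mathrm{Fl}_\mu$.

**Lemma 5.** *There are cycles $a_g\in C(L_\kappa)$, depending $S$-linearly on $g\in R_\mu$, with*
$$\deg a_g=\deg g+uv\|\mu\|^2+(u+v)\rho(\mu)-2D_\mu.$$
*At regular $\zeta$, the class of $a_g$ is supported on nested states. At each nested state $s$, the component of $a_1$ is nonzero, and that of $a_g$ is $g(\operatorname{wt}s)$ times it.*

*Proof.* Call a ladder web *heavy* if at some height its uprights have labels $c'$ with $\sum c_i'^2>\sum c_i^2$.

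A heavy web has no state whose bottom subsets $A_i$ are totally ordered by inclusion. Indeed, the subsets $A_i'$ at any height have the same multiplicity vector $m=\sum\mathbf 1_{A_i}$ as those at the bottom, so
$$\sum_i|A_i'|^2=\sum_{\alpha,\beta}\#\{i:\alpha,\beta\in A_i'\}\le\sum_{\alpha,\beta}\min(m_\alpha,m_\beta)=\sum_i|A_i|^2.$$

Let $W$ be the web obtained by choosing $W_0$ at every crossing of $\beta_\kappa$. It is the lowest term of the complex. By (F2) all other terms are heavy.

Let $\mathcal I$ be the ideal of foams that factor through sums of heavy webs. It is stable under stacking webs. Modulo $\mathcal I$, the complex of any braid labelled by a permutation of $c$ is a single shifted web, and this web does not depend on the signs of the crossings.

Equivalent one-term complexes are isomorphic. So by (F3), the webs $W_0$ satisfy the relations of the symmetric group modulo $\mathcal I$, through isomorphisms of degree zero. Moreover, $W_0$ is the identity web when the two labels agree.

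The permutation of $\beta_\kappa$ fixes $c$. After conjugation by a permutation that sorts $c$, it is therefore a product of adjacent transpositions of equal labels. Hence $W\cong\mathbb 1_c$ modulo $\mathcal I$. Choose degree-zero morphisms $\phi:\mathbb 1_c\to W$ and $\phi':W\to\mathbb 1_c$ with $\phi'\phi-1\in\mathcal I$.

By (F1) and (2), the closure of $\mathbb 1_c$ has state space $q^{-u\rho(\mu)}H_T^*\big(\prod_i\mathrm{Gr}(c_i,N)\big)$. The natural embedding $\iota:\mathrm{Fl}_\mu\to\prod_i\mathrm{Gr}(c_i,N)$ has codimension $u\rho(\mu)-D_\mu$. Put
$$a_g=\phi(\iota_*g).$$
The shift on $W$, including the kinks, is $uv\|\mu\|^2+v\rho(\mu)$. This gives the stated degree.

The class $\iota_*g$ vanishes at fixed points outside $\mathrm{Fl}_\mu$. At a fixed point of $\mathrm{Fl}_\mu$ it is $g$ times the normal Euler class, which is nonzero at regular $\zeta$. Heavy webs have no states with these boundary subsets. Therefore the differential of $a_g$ vanishes at all regular $\zeta$, and hence vanishes.

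For the same reason, $\phi'\phi$ is the identity on nested summands, so $\phi$ is nonzero on each of them. There are no boundaries in the lowest cohomological degree. The remaining claims follow. ∎

## 5. Splitting components

A *refinement* $\tilde k$ of $k$ replaces each $k_i$ by a list of positive integers with sum $k_i$. A state of $L_{\tilde k}$ *refines* $s$ if, for each $i$, the corresponding subsets partition $s_i$.

**Lemma 6.** *There are chain maps $\mathrm{sp}:C(L_k)\to C(L_{\tilde k})$ of bidegree zero with these properties.*

*(a) At regular $\zeta$, $\mathrm{sp}(\mathbf a_s)$ has nonzero components exactly at the states refining $s$.*

*(b) The maps for two successive refinements compose to the map for the total refinement, up to homotopy and a nonzero scalar.*

*(c) If $\tilde k=(1,\dots,1)$, there is a chain map $\mathrm{mg}$ of bidegree zero such that $\mathrm{mg}\circ\mathrm{sp}$ is the identity on $H_\zeta(L_k)$ for all regular $\zeta$.*

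*Proof.* Let $Y:c\to\tilde c$ be a forest that splits the strands, and let $Y^*$ be its reflection. Sliding its vertices through the braid gives an equivalence $\varphi:Y\beta_k\to\beta_{\tilde k}Y$. There is no shift: by (F3), a kink labelled $a+b$ contributes the same as kinks labelled $a$ and $b$ together with two crossings of the legs. Since $\beta_k$ is invertible, (F1) shows that $\varphi$ is unique up to homotopy and a scalar.

Write $\langle\ \rangle$ for closure, and define $\mathrm{sp}$ as the composite
$$\langle\beta_k\rangle\xrightarrow{\text{create digons}}\langle Y^*Y\beta_k\rangle\xrightarrow{\ \varphi\ }\langle Y^*\beta_{\tilde k}Y\rangle\cong\langle\beta_{\tilde k}YY^*\rangle\xrightarrow{\text{unzip}}\langle\beta_{\tilde k}\rangle.$$
The first and last maps have opposite degrees. Property (a) follows from (F4).

This is a morphism in the horizontal trace, as in [QR2]. Foams in disjoint regions commute, so the composite of the maps for $Y$ and $Y'$ is the map for $Y'Y$ with the composite equivalence. Forests with the same ends are isomorphic. Uniqueness of $\varphi$ now gives (b).

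For (c), let $\mathrm{mg}$ zip, apply $\varphi^{-1}$, and remove the digons. Consider one strand split into $k_i$ strands labelled 1, and let $\Delta$ be the Vandermonde determinant of their variables. Up to universal signs, digon removal is the operator $\partial f=\sum_ww(f/\Delta)$. Likewise, unzip followed by zip is multiplication by $\sum_jh_j(x)h_j^\vee(x')$, where $h_j$ and $h_j^\vee$ are dual bases for $\partial$. These are the usual formulas for singular Soergel bimodules.

Evaluate the last sum on two orderings $w,w'$ of $s_i$. By the definition of dual bases, it equals $\Delta(w)$ if $w=w'$ and zero otherwise.

Component $i$ passes through $u$ such digons, arranged cyclically. So in $\mathrm{mg}\circ\mathrm{sp}$ only terms with the same ordering in all $u$ digons survive. Each contributes $\Delta(w)^u/\Delta(w)^u=1$. The composite is therefore $\pm\prod_ik_i!$ on every line, with a sign independent of $s$ and $\zeta$. Rescale $\mathrm{mg}$. ∎

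## 6. Positive torus links labelled 1

Let $L=L_{(1^d)}$. Fix a partition $\mu$ of $d$ with at most $N$ parts, and let $\Omega_\mu$ be the set of states of type $\mu$. An element $F\in R_\mu[x_1,\dots,x_d]$ defines a function $\Omega_\mu\to S$, through $g\mapsto g(\operatorname{wt}s)$ and $x_i\mapsto z_{s_i}$. Let $B_\mu$ be the ring of these functions.

### Step 1: functionals

If $v\ge u$, Lemma 4 with $\nu=u\mu$ and $g=1$ maps the complex for $(u,v)$ to the complex for $(u,v-u)$. Its degree is
$$-u^2\|\mu\|^2-u\rho(\mu)=Q_{u,v-u}(\mu)-Q_{u,v}(\mu).$$
The framed links for $(u,v)$ and $(v,u)$ are isotopic. So Euclid's algorithm leads to $(1,1)$, and then to $(1,0)$, which is the zero-framed unlink. Cap the unlink with discs. This map has degree $-(N-1)d=-Q_{1,0}(\mu)$ and is nonzero on every line.

In the last untwisting step $\nu=\mu$, so there we may use any $g\in R_\mu$. We may also precompose with dots $x_i$ on the components of $L$. We obtain, for each homogeneous $F\in R_\mu[x]$, a chain map $b_F:C(L)\to S$ of degree $\deg F-Q(\mu)$. At regular $\zeta$,
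$$b_1|_{\ell_s}\ne0\ \text{ and }\ b_F|_{\ell_s}=F(s)\,b_1|_{\ell_s}\quad(s\in\Omega_\mu),\qquad b_F|_{\ell_s}=0\quad(s\notin\Omega_\mu).\tag{3}$$

### Step 2: the pairing is an integral

Let $\pi$ be a $\mu$-partition. Apply to $a_g$ any sequence of splitting maps and of isotopies permuting the parallel components, chosen so that component $j$ of $L_\kappa$ becomes the components in $\pi_j$. Call the resulting cycle $a_{\pi,g}\in C(L)$.

Let $Z_\pi\to\mathrm{Fl}_\mu$ be the bundle whose fibre is the product of the complete flag varieties of the $E_j$. It is smooth and projective, of dimension $D_\mu+\eta(\mu)$. Its equivariant cohomology is generated over $R_\mu$ by the Chern roots $x_i$, $i\in\pi_j$, of the $E_j$.

The fixed points of $Z_\pi$ are the states that refine a nested state along $\pi$. By Lemmas 5 and 6(a), these are exactly the states at which $a_{\pi,1}$ has a nonzero component $a_{\pi,1}(s)$. By (3), at regular $\zeta$,
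$$b_F(a_{\pi,g})=\sum_{s\in Z_\pi^T}F(s)\,g(\operatorname{wt}s)\,b_1\big(a_{\pi,1}(s)\big).\tag{4}$$

Thus the pairing depends only on the class $Fg\in H_T^*(Z_\pi)$, and defines an $S$-linear functional on that ring. The functional is nonzero, because polynomials in $x$ separate states. By (2) its degree is
$$\deg a_1-Q(\mu)=\rho(\mu)-(N-1)d-2D_\mu=-2\dim Z_\pi.$$
By equivariant Poincaré duality, a functional of this degree is a constant multiple of the integral. Hence
$$b_F(a_{\pi,g})=\gamma_\pi\int_{Z_\pi}Fg,\qquad\gamma_\pi\in\mathbb C^\times.\tag{5}$$
Up to a fixed sign, integration along the fibre is $\partial_\pi f=\sum_{w\in\mathfrak S_\pi}w(f/\Delta_\pi)$.

### Step 3: the pairing is perfect

Let $f\in\mathbb C[x]$ be homogeneous. If $\deg f<\deg\Delta_\pi$, then $\partial_\pi f=0$. If the degrees are equal, apply both sides of $\sum_w\operatorname{sgn}(w)wf=(\partial_\pi f)\Delta_\pi$ to $\Delta_\pi$ as differential operators. This gives
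$$\partial_\pi f=\gamma\cdot f(\partial/\partial x)\Delta_\pi,$$
with $\gamma>0$ depending only on $\mu$.

The form $(f,h)=(f(\partial/\partial x)h)(0)$ is positive definite on real polynomials. Choose a real homogeneous orthonormal basis $f_i$ of $M_\mu$. By the definition of $M_\mu$ we can write
$$f_j=\gamma\sum_\pi h_{j\pi}(\partial/\partial x)\Delta_\pi,$$
with $h_{j\pi}$ homogeneous of degree $\deg\Delta_\pi-\deg f_j$. It follows that
$$\sum_\pi\partial_\pi(f_ih_{j\pi})=\delta_{ij}\qquad\text{whenever }\deg f_i\le\deg f_j.$$

Choose homogeneous Poincaré dual bases $g_l$ and $g_l^\vee$ of $R_\mu$. Pair the functionals $b_{g_lf_i}$ with the cycles
$$\sum_\pi\gamma_\pi^{-1}\,h_{j\pi}(x)\,a_{\pi,\,g_{l'}^\vee}.$$
By (5), the pairing matrix is block triangular with respect to the degrees of the $f_i$. Its diagonal blocks are identity matrices up to sign. It is therefore invertible over $S$.

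### Step 4: splitting the complex

Let $P_\mu$ be the free module spanned by these cycles. Its rank is $\operatorname{rank}R_\mu\cdot\dim M_\mu=|\Omega_\mu|$. Cycles and functionals belonging to different $\mu$ pair to zero, by (3). So $P=\bigoplus_\mu P_\mu$ is a direct summand of the complex $C(L)$, with zero differential.

The rank of $P$ is $N^d=\dim H_\zeta(L)$. Hence the complement is acyclic at every regular $\zeta$, and $P_\mu$ specializes to $\bigoplus_{s\in\Omega_\mu}\ell_s$.

By (3), $F\mapsto b_F|_{P_\mu}$ is a well-defined injection of $B_\mu$ into $P_\mu^*$. By Step 3, its composite with the natural map $R_\mu\otimes M_\mu\to B_\mu$ is bijective. Thus
$$R_\mu\otimes_{\mathbb C}M_\mu\ \cong\ B_\mu\ \cong\ P_\mu^*.\tag{6}$$
The first isomorphism is $\mathfrak S_d$-equivariant, with trivial action on $R_\mu$. The second lowers degree by $Q(\mu)$.

By (2), $Q(\mu)-2\eta(\mu)=uv\|\mu\|^2+(u+v)\rho(\mu)$. So §2.3 and Schur–Weyl duality show that the graded rank of $P_\mu$ is the $\mu$-term of (1). This proves Theorem 2(a) for $L_{(1^d)}$.

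### Step 5: a sign rule

Let $\mathrm{sp}_i$ split a component labelled 2 into components $i$ and $i+1$ of $L$. Suppose $s\in\Omega_\mu$ has $s_i\ne s_{i+1}$, and let $s'$ be $s$ with these two entries exchanged. The generator that $s$ and $s'$ refine is sent by $\mathrm{sp}_i$ to a vector $w_s+w_{s'}\in\ell_s\oplus\ell_{s'}$. We claim that
$$b_1(w_{s'})=-b_1(w_s).\tag{7}$$

Since $s_i\neq s_{i+1}$, we can choose $\pi$ with $s\in Z_\pi^T$ and $i,i+1\in\pi_1$. Construct $a_{\pi,1}$ with $\mathrm{sp}_i$ as the last step. Then $a_{\pi,1}(s)+a_{\pi,1}(s')$ is a nonzero multiple of $w_s+w_{s'}$.

Compare (4) with the localization formula for (5). Since polynomials separate states, $b_1(a_{\pi,1}(s))$ is $\gamma_\pi$ divided by the Euler class of $T_sZ_\pi$. The Euler classes at $s$ and $s'$ are opposite. This proves (7).

## 7. Proof of Theorem 2

We prove Theorem 2 together with the following statement.

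**Addendum.** *For each type $\mu$ that occurs, there is a chain map $b:C(L)\to S$ of degree $-Q(\mu)$ that is nonzero on every line of type $\mu$, at every regular $\zeta$.*

### Arbitrary labels

Let $L=L_k$. Apply §6 to $\tilde L=L_{(1^n)}$, where $n=\sum k_i$, and write $\tilde Q$ for its function $Q$. Let $\mathfrak S_k\subset\mathfrak S_n$ be the Young subgroup, and let $\Delta_k$ be the product of the Vandermonde determinants of its blocks. Then $Q(\mu)=\tilde Q(\mu)-\deg\Delta_k$.

Let $E\in\operatorname{End}(P)$ be $\mathrm{sp}\circ\mathrm{mg}$ followed by projection to $P$. Checking at regular points with Lemma 6 shows that $E$ is idempotent and preserves each $P_\mu$. It also shows that the rank of $EP_\mu$ is the number of states of $L_k$ of type $\mu$.

The identity of $EP$ factors through $C(L_k)$. So $EP$ is a graded free direct summand of $C(L_k)$. By the rank count, its complement is acyclic at regular points.

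We compute the graded rank of $EP_\mu$ using (6). Let $(i,i+1)\in\mathfrak S_k$. By Lemma 6(b), $\mathrm{sp}$ factors through $\mathrm{sp}_i$. So by (3) and (7), the transpose $E^*$ kills every function in $B_\mu$ that is invariant under $(i,i+1)$.

These invariant subspaces together span the complement of the sign-isotypic part for $\mathfrak S_k$. Hence $R_\mu\otimes M_\mu^{\mathrm{sgn}}$ surjects onto $(EP_\mu)^*$. Its rank is the number of free $\mathfrak S_k$-orbits in $\Omega_\mu$, which is again the number of states of $L_k$ of type $\mu$. The surjection is therefore an isomorphism:
$$(EP_\mu)^*\cong q^{-\tilde Q(\mu)}\,R_\mu\otimes M_\mu^{\mathrm{sgn}}.\tag{8}$$
By Schur–Weyl duality, the sign character of $\mathfrak S_k$ has multiplicity $[X:V_\lambda]$ in the Specht module of shape $\lambda$. With §2.3 this gives (1), and proves (a).

For the Addendum, put $b=b_{\Delta_k}\circ\mathrm{sp}$. It has degree $-Q(\mu)$. Let $s$ have type $\mu$. By (7) and the antisymmetry of $\Delta_k$, all refinements of $s$ contribute the same nonzero number to $b(\mathbf a_s)$. So $b(\mathbf a_s)\ne0$.

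Since $S$ is nonnegatively graded, $b$ kills all elements of degree less than $Q(\mu)$. Hence $\operatorname{fdeg}\mathbf a_s\ge Q(\mu)$. Conversely, every element of $M_\mu^{\mathrm{sgn}}$ is divisible by $\Delta_k$. So by (8), $EP_\mu$ has a basis in degrees at most $Q(\mu)$. This proves (b).

### Arbitrary orientations

Suppose that $h$ components of $L$ are reversed. Next to each of them add a positively oriented parallel component labelled $N$, and call the result $L^+$. We compute $C(L^+)$ in two ways.

First, by (F2), a crossing of sign $\pm$ between labels $N$ and $a$ is a single web, independent of the sign, shifted by $(t^{-1}q)^{\pm a}$. So we can unlink and unknot the new components at the cost of a shift. A circle labelled $N$ has state space $S$. Therefore
$$C(L^+)\simeq(t^{-1}q)^{uv\left(2h\sum\epsilon_ik_i+Nh^2\right)}\,C(L).\tag{9}$$

Second, consider the vertex joining an upward edge labelled $N$ and a downward edge labelled $k$ to an upward edge labelled $N-k$. It is invertible: by the standard web relations for an edge labelled $N$, both composites with its reflection are isomorphic to identity webs.

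On each new component and its reversed neighbour, create such a pair of vertices, slide one vertex around the knot, and cancel the pair. This gives $C(L^+)\simeq C(L_{k'})$, where $k_i'=N-k_i$ on the reversed components and $k_i'=k_i$ otherwise.

This equivalence replaces the subsets on the reversed components by their complements. So it replaces $\mu$ by $\mu+(h,\dots,h)$, and $X$ by $X\otimes\det^h$. The quantities $\rho(\mu)$, $G_\mu$, $K_{\lambda\mu}$ and $k_i(N-k_i)$ do not change. The quantity $\|\mu\|^2$ increases by $2h\sum\epsilon_ik_i+Nh^2$, which matches the shift in (9). Theorem 2 and the Addendum for $L$ now follow from those for $L_{k'}$. ∎

## 8. Proofs of Theorem 1 and Corollary 3

In this section we use the usual normalization.

*Proof of Theorem 1.* Make $\Sigma$ transverse to the spheres $\mathbb{CP}^1_i$, meeting the $i$-th in $n_i$ points. Remove tubular neighbourhoods of the spheres. Join the new boundary 3-spheres to $\{1\}\times S^3$ by drilling out arcs disjoint from $\Sigma$.

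This gives a cobordism $\Sigma^\circ\subset[0,1]\times S^3$ from $L_0$ to a split union $L_1\sqcup T_1\sqcup\dots\sqcup T_r$, with
$$\chi(\Sigma^\circ)=\chi(\Sigma)-\sum_i n_i.$$
Here $T_i$ is the torus link $T(n_i,n_i)$, oriented according to the signs of the intersection points. The state induced by $\psi$ on $T_i$ has weight $\mu^{(i)}$.

Every component of $\Sigma^\circ$ meets $L_0$, so $\psi$ is the only extension of $\psi_0$ over $\Sigma^\circ$. By (F4), the cobordism map sends $\mathbf a_{\psi_0}$ to a nonzero multiple of the generator induced by $\psi$ on the outgoing link.

Now apply the functional of the Addendum to each nonempty $T_i$. The writhe of the framed link $T_i$ is $|\mu^{(i)}|^2$. So in the usual normalization this functional has degree
$$N|\mu^{(i)}|^2-\|\mu^{(i)}\|^2-\rho(\mu^{(i)})-(N-1)n_i.$$
The composite is a chain map from the complex of $L_0$ to that of $L_1$. It sends $\mathbf a_{\psi_0}$ to a nonzero multiple of $\mathbf a_{\psi_1}$. In its degree the terms $(N-1)n_i$ cancel, and the inequality follows.

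For sharpness, let $\mu\in\mathbb Z^N$. Choose $d$, orientations and a state of weight $\mu$ on $T(d,2d)$. Adding a negative full twist gives a union of annuli from $T(d,2d)$ to $T(d,d)$ in $([0,1]\times S^3)\,\#\,\mathbb{CP}^2$, with intersection vector $\mu$. Theorem 2(b) shows that equality holds. For several vectors, take split unions. ∎

*Proof of Corollary 3.* The $N$ constant maps $\psi$ induce states of the same type on each $T_i$. So a single chain map from the preceding proof is nonzero on all $N$ lines, and induces an isomorphism $H_\zeta(K_0)\to H_\zeta(K_1)$. Its degree is $(N-1)\big(2g+\sum\delta_i(\delta_i-1)\big)$. This gives the inequality for each $j_p$.

Reflecting $[0,1]$ turns a cobordism from the unknot $U$ to $K$ in $\#^r\overline{\mathbb{CP}}{}^2$ into a cobordism from $K$ to $U$ in $\#^r\mathbb{CP}^2$. This gives the bound on $s_N$.

Finally, a Gluck twist $Z$ satisfies $Z\#\mathbb{CP}^2\cong\mathbb{CP}^2$ and $Z\#\overline{\mathbb{CP}}{}^2\cong\overline{\mathbb{CP}}{}^2$ (see [MMSW]). So a slice disc in punctured $Z$ gives null-homologous annuli both from $U$ to $K$ and from $K$ to $U$ in $([0,1]\times S^3)\,\#\,\mathbb{CP}^2$. The two resulting inequalities give $j_p(K)=j_p(U)$. ∎
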